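\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{mainquestion*}{Main Question}

\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\Con}{\operatorname{Con}}

\title[A short proof of nonlinearity and illfoundedness]{A short proof of nonlinearity and illfoundedness in the hierarchy of consistency strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hamkins proved that there is a computable partial function $f$ for which the assertions ``there are $f(n)$ inaccessible cardinals'' are strongly independent in consistency strength, and that the same holds for certain cautious enumerations of $\ZFC$. I derive both theorems from one short diagonal argument, aimed directly at the consistency statements. The proof needs no nonstandard models, no universal computable function and no recursion theorem, and its consistency assumptions are the weakest possible. The program that yields the independent enumerations also yields an infinite descending sequence.
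\end{abstract}

\maketitle

The large cardinal axioms appear to fall into a line when compared by consistency strength, and Steel \cite{Ste14} has conjectured that the natural extensions of $\ZFC$ are in fact prewellordered in this way. How much does it take to break the line?

Very little, according to Hamkins \cite{Ham25}. It is enough to specify a number of inaccessible cardinals by a program, or to list the axioms of $\ZFC$ while watching for a reason to stop. Each device produces infinitely many theories whose consistency statements satisfy no nontrivial Boolean relation, and the second also produces an infinite descending sequence. These are the central results of his paper (theorems 8 and 18--20, in the numbering of the arXiv version, which I follow).

His independence proofs have two layers. A universal computable function is first made to take prescribed values in a nonstandard model. The second incompleteness theorem is then applied inside that model to build another, in which the computation persists and the consistency statements have the desired truth values.

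\begin{mainquestion*}
Can these theorems be proved by reasoning only about computations that really halt?
\end{mainquestion*}

They can, if the two steps are taken in the opposite order. I apply the incompleteness theorem first, to obtain a consistent theory $B$ that affirms one consistency statement and denies a stronger one. I then diagonalize against what $B$ proves about the consistency statements under study. Each theorem comes down to checking two cases, according as a computation returns $0$ or $1$.

\section{Consistency strength and strong independence}

A \emph{theory} is a set of sentences in the language of set theory, given by a program that enumerates it. The sentence $\Con(T)$ is formed from that program in the usual way, so it depends on the enumeration as well as on the axioms \cite{Fef60}. Write $S\leq T$ when $\ZFC\vdash\Con(T)\to\Con(S)$, and $S<T$ when in addition $T\not\leq S$. The strength of a sentence $\sigma$ is that of $\ZFC+\sigma$.

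\begin{definition}
Given sentences $C_0,C_1,\ldots$ and a finite binary string $s=s_0\cdots s_{k-1}$, the \emph{$s$-pattern} of these sentences is the conjunction
\[
\bigwedge_{s_n=0}C_n\ \wedge\ \bigwedge_{s_n=1}\neg C_n .
\]
The sentences are \emph{independent over} a theory $B$ if $B$ refutes none of their patterns. Theories $S_0,S_1,\ldots$ are \emph{strongly independent} in consistency strength if the sentences $\Con(S_n)$ are independent over $\ZFC$.
\end{definition}

By disjunctive normal form, strong independence says that the only Boolean combinations of the $\Con(S_n)$ provable in $\ZFC$ are the tautologies. Equivalently, these sentences are free generators of a Boolean algebra, as in Hamkins's definition. In particular, the $S_n$ are pairwise incomparable. Independence over any extension of $\ZFC$ implies independence over $\ZFC$.

Let $I$ assert that there is an inaccessible cardinal. I use four textbook facts, all of which the original proofs use as well.
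\begin{enumerate}
\item ($\Sigma_1$-completeness) $\ZFC$ proves every true $\Sigma^0_1$ sentence. So it verifies every halting computation and every proof, and if $\ZFC\vdash\sigma\leftrightarrow\tau$, then $\ZFC\vdash\Con(\ZFC+\sigma)\leftrightarrow\Con(\ZFC+\tau)$.
\item (Second incompleteness theorem) If $T$ is a consistent extension of $\ZFC$, then $T+\neg\Con(T)$ is consistent. This holds for every computable enumeration of $T$ \cite{Fef60}.
\item (Reflection) An extension $T$ of $\ZFC$ proves the consistency of each particular finite list of its own axioms; see \cite[IV.7]{Kun80}.
\item $\ZFC+I$ proves $\Con(\ZFC)$, since $V_\kappa\models\ZFC$ for inaccessible $\kappa$.
\end{enumerate}

\section{Nonlinearity among large cardinal assertions}

I begin with theorem 8 of \cite{Ham25}.

\begin{theorem}\label{inacc}
Assume that $\ZFC+\Con(\ZFC)$ is consistent. There is a computable partial function $f$, with an explicit program, for which the assertions
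\begin{quote}
``there are $f(n)$ inaccessible cardinals''
\end{quote}
are strongly independent, and hence pairwise incomparable, in consistency strength.
\end{theorem}

As in the original, the assertion mentions the program for $f$, and says that the computation of $f(n)$ halts and that there are at least that many inaccessible cardinals. The function has to be partial, since two values that were really computed would give comparable assertions.

Identify programs with numbers, and regard their outputs as finite binary strings. For any program $x$, let
\[
f_x(n)=\text{the $n$th digit of the output of program $x$ on input $x$,}
\]
which is undefined if there is no output or no such digit. The following lemma is the only construction that we need.

\begin{lemma}\label{diag}
Let $B$ be a consistent theory, and let $C(x,n)$ be sentences, computable from $x$ and $n$, such that
\begin{align*}
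&\text{if $f_x(n)=0$, then $B\vdash C(x,n)$;}\\
&\text{if $f_x(n)=1$, then $B\vdash\neg C(x,n)$.}
\end{align*}
Then there is a program $e$, not halting on input $e$, for which $C(e,0),C(e,1),\ldots$ are independent over $B$.
\end{lemma}

\begin{proof}
Let $e$ be the program that, on input $x$, searches for a string $s$ and a refutation in $B$ of the $s$-pattern of $C(x,0),C(x,1),\ldots$, and outputs the first $s$ that it finds.

Suppose that $e$ halts on input $e$, with output $s$. Then $B$ refutes the $s$-pattern of the sentences $C(e,n)$. But $f_e(n)=s_n$ for each $n$ below the length of $s$, so by hypothesis $B$ proves every conjunct of that pattern. This contradicts the consistency of $B$. So the search on input $e$ never succeeds, which means that $B$ refutes no pattern of the $C(e,n)$.
\end{proof}

This kind of diagonalization is classical, and I claim no credit for it. For a single sentence it is Kleene's symmetric form of G\"odel's theorem \cite{Kle50}. Infinite independent families go back to Mostowski \cite{Mos61} and Kripke \cite{Kri62}, and the search above is essentially Kripke's, as is the one behind Hamkins's universal function \cite[theorem 9]{Ham25}. Hamkins also uses an auxiliary theory containing $\Con(S)+\neg\Con(T)$, together with its Rosser sentence, in proving the folklore density theorem \cite[theorem 4]{Ham25}. The simplification here comes from making the search refute patterns of the consistency statements themselves, where his refutes patterns of function values.

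\begin{proof}[Proof of theorem \ref{inacc}]
Let
\[
B=\ZFC+\Con(\ZFC)+\neg\Con(\ZFC+I).
\]
This theory is consistent. If $\ZFC+I$ is consistent, then by fact (2) so is $\ZFC+I+\neg\Con(\ZFC+I)$, which proves $B$ by fact (4). Otherwise, $B$ is equivalent to $\ZFC+\Con(\ZFC)$ by fact (1).

Let $C(x,n)$ state the consistency of $\ZFC+{}$``there are $f_x(n)$ inaccessible cardinals,'' and apply fact (1). If $f_x(n)=0$, then $\ZFC$ proves the quoted assertion, so $C(x,n)$ is provably equivalent to $\Con(\ZFC)$, which $B$ proves. If $f_x(n)=1$, then the quoted assertion is provably equivalent to $I$, so $C(x,n)$ is provably equivalent to $\Con(\ZFC+I)$, which $B$ refutes. Lemma \ref{diag} gives a program $e$, and $f=f_e$ is as required.
\end{proof}

The original proof assumes the consistency of infinitely many inaccessible cardinals. The assumption of theorem \ref{inacc} cannot be weakened further, since the conclusion implies that $\ZFC$ is consistent with some $\Con(\ZFC+\sigma)$, and hence with $\Con(\ZFC)$.

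The proof never uses what the assertion means when the computation diverges. Nor is it important that one of the values is zero. To use the values $k$ and $k+1$, replace $f_x$ by $k+f_x$ and take $B=T+\neg\Con(T)$, where $T$ is $\ZFC$ with $k+1$ inaccessible cardinals, assumed consistent. Mahlo or measurable cardinals serve equally well.

The same two cases give the running-time version \cite[theorem 10]{Ham25}, in which divergence is read as asserting infinitely many cardinals.

\begin{corollary}
Let $T$ be $\ZFC+{}$``there are infinitely many measurable cardinals,'' and assume that $T$ is consistent. There is a program $g$ for which the assertions
\begin{quote}
``the number of measurable cardinals is at least the running time of $g(n)$''
\end{quote}
are strongly independent in consistency strength.
\end{corollary}

\begin{proof}
Let $g_x(n)$ halt if $f_x(n)$ returns $0$, and run forever otherwise. Let $C(x,n)$ state the consistency with $\ZFC$ of the displayed assertion for $g_x(n)$, and let $B=T+\neg\Con(T)$. If $f_x(n)=0$, then the assertion provably amounts to the existence of some particular finite number $t$ of measurable cardinals. So $T$ proves $C(x,n)$, by considering $V_\kappa$ for the $(t+1)$st measurable $\kappa$. If $f_x(n)=1$, then it provably amounts to the existence of infinitely many, so $B$ refutes $C(x,n)$. Apply lemma \ref{diag} and take $g=g_e$.
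\end{proof}

\section{Nonlinearity and illfoundedness among cautious enumerations}

Hamkins calls an enumeration of a theory \emph{cautious} if it lists the axioms until some specified evidence against the theory turns up, and then stops. The case $T=\ZFC$ of the next result is his theorem 20, and the case $T=\ZFC+I$ gives the independent family of his theorem 21.

\begin{theorem}\label{cautious}
Let $T$ be any consistent extension of $\ZFC$. There is an effective list of cautious enumerations $T^{(0)},T^{(1)},\ldots$, each having exactly the axioms of $T$ and each strictly weaker than $T$, which are strongly independent in consistency strength. Their consistency statements are independent even over $T+\neg\Con(T)$.
\end{theorem}

\begin{proof}
Let $B=T+\neg\Con(T)$, which is consistent by fact (2). Let $T_{x,n}$ run the enumeration of $T$ in step with the computation of $f_x(n)$, stopping permanently if that computation returns $0$. Put $C(x,n)=\Con(T_{x,n})$.

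If $f_x(n)=0$, then $\ZFC$ verifies that $T_{x,n}$ is a particular finite list of axioms of $T$, so $B$ proves $C(x,n)$ by reflection. If $f_x(n)=1$, then $\ZFC$ verifies that the enumeration never stops, so that $T_{x,n}$ has the same axioms as $T$. Hence $B$ refutes $C(x,n)$.

Take $e$ from lemma \ref{diag} and let $T^{(n)}=T_{e,n}$. The sentences $\Con(T^{(n)})$ are independent over $B$. Since $e$ does not halt on input $e$, each $T^{(n)}$ lists all of $T$. It is provably a subtheory of $T$, so $T^{(n)}\leq T$. The inequality is strict because $\Con(T^{(n)})$ is consistent with $B$, which denies $\Con(T)$.

Finally, these enumerations are cautious. If $f_e(n)$ returned a value, then the proof of lemma \ref{diag} would give a contradiction in $B$, and so $T$ would be inconsistent by fact (2). Thus $T^{(n)}$ stops only on conclusive evidence against $T$.
\end{proof}

Here too the hypothesis is plainly necessary. The original proof for $\ZFC$ assumes the consistency of $\ZFC+\Con(\ZFC)$. Illfoundedness now follows at once.

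\begin{corollary}\label{descending}
Every consistent extension $T$ of $\ZFC$ has an effective list of cautious enumerations, each having exactly the axioms of $T$, with
\[
\cdots<T^{[2]}<T^{[1]}<T^{[0]}<T.
\]
\end{corollary}

\begin{proof}
Let $T^{[n]}$ stop as soon as any of $T^{(0)},\ldots,T^{(n)}$ stops. These are initial segments of a single enumeration, and $T^{[n]}$ is provably the shortest of them. Hence
\[
\ZFC\vdash\Con(T^{[n]})\leftrightarrow\Con(T^{(0)})\vee\cdots\vee\Con(T^{(n)}).
\]
By independence, each of these disjunctions is strictly weaker than the one before.
\end{proof}

The bare existence of descending or incomparable presentations of a theory is much older than cautious enumerations. Feferman \cite{Fef60} used truncated axiom lists to weaken the consistency statements of reflexive theories, and the resulting order on presentations was studied by H\'ajkov\'a \cite{Haj71} and Pal\'uch \cite{Pal73}. More recently, Hamkins and Stonestrom \cite{HS26} have investigated the patterns of consistency strength among assertions of membership in a computably enumerable set. I have seen only excerpts of that preprint, which refer to \cite{Ham25} for the descending cautious enumerations.

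Hamkins's own descending sequence (theorems 18 and 19) uses particular stopping rules, and for completeness I treat it too. Let $Z_0=\ZFC$ and $Z_{k+1}=Z_k+\Con(Z_k)$. Let $E_k$ enumerate $\ZFC$, stopping at stage $t$ if $t$ codes a proof of a contradiction from $Z_k$. Thus $E_1$ and $E_2$ are his $\ZFC^\circ$ and $\ZFC^{\circ\circ}$. The next proof is his argument with the models removed. Unlike the proofs above, it uses facts (1)--(3) in their standard formalized versions, as theorems of $\ZFC$.

\begin{theorem}
If $Z_{k+1}$ is consistent, then $E_k$ and $E_{k+1}$ both list all of $\ZFC$, and $E_{k+1}<E_k\leq\ZFC$.
\end{theorem}

\begin{proof}
Neither enumeration stops. Provably $E_{k+1}\subseteq E_k\subseteq\ZFC$, so only strictness is at issue. Suppose that $\ZFC$ proves $\Con(E_{k+1})\to\Con(E_k)$, and reason in $Z_{k+1}$, which verifies this proof. Since $Z_k$ is consistent, $E_k$ is a consistent enumeration of all of $\ZFC$. By fact (2), $\ZFC$ does not prove $\Con(E_k)$, and so it does not prove $\Con(E_{k+1})$. By facts (1) and (3), it follows that $E_{k+1}$ never stops, that is, $Z_{k+1}$ is consistent. We have proved $\Con(Z_{k+1})$ in $Z_{k+1}$, contrary to fact (2).
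\end{proof}

\section{What the argument saves, and a remaining challenge}

Why does the second layer of the original proof disappear? The universal function theorem provides a model in which a computation halts, but only at a nonstandard time. In a model of $\ZFC+\neg\Con(\ZFC)$, an enumeration that stops at such a time may already have listed an inconsistent fragment. So one cannot simply apply that theorem to $B$. Hamkins deals with this by first stopping the computation in a model of $\Con(\ZFC)$, and then passing to a model whose numbers end-extend the old ones and contain a proof of inconsistency.

In lemma \ref{diag} the difficulty does not arise. The only computation to be examined is one supposed, for a contradiction, to halt in fact. It leaves a truly finite fragment, to which ordinary reflection applies. For the same reason, theorems \ref{inacc} and \ref{cautious} need no compactness argument, no incompleteness theorem inside a model, and no transfer of computations between models. All Boolean patterns are treated at once, so there is also no separate passage from incomparability to strong independence.

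None of this bears on whether the examples are natural, which is Hamkins's philosophical concern. The recursion theorem is gone, but a program is still run on its own code. That leaves an informal challenge, which I do not know how to meet.

\begin{question}
Can theorem \ref{inacc} be witnessed by a function of independent mathematical interest, whose definition involves neither self-application nor a search for proofs?
\end{question}

\end{document}
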